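\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\X}{{\mathsf X}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\St}{{\rm St}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\reg}{{\rm reg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A dimension criterion for rigidity of Chevalley groups]{On a dimension criterion for the rigidity of Chevalley groups over commutative rings}
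\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated commutative rings $R$ for which all finite-dimensional representations of an elementary Chevalley group $E(\Phi,R)$ of rank $\geq 2$, over an algebraically closed field of characteristic zero, have a standard description. They are exactly the rings with $\dim (R\otimes\Q)\leq 1$. The positive half is part of a theorem for arbitrary commutative rings that extends a result of I.~Rapinchuk from smooth curves to curves with any singularities, and that does not require $2$ or $3$ to be invertible. The negative half shows, for instance, that $SL_n(\Z[X,Y])$ $(n\geq 3)$ has nonstandard representations. For polynomial rings over $\Z$ we describe all such representations.
\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

The aim of this paper is to find out exactly how far rigidity extends for linear representations of Chevalley groups of rank $\geq 2$ over finitely generated commutative rings. The answer depends only on the dimension of the generic fiber of the ring: rigidity holds in dimension at most one, whatever the singularities, and always fails in higher dimension (see Theorem \ref{T-Sharp}).

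Over rings of $S$-integers, rigidity goes back to Bass, Milnor, and Serre \cite{BMS} and to Margulis \cite{Mar}. Steinberg \cite{Stb2} showed that for $SL_n(\Z)$ it can be extracted from the commutator relations. Shenfeld \cite{Sh} treated the completely reducible representations of the universal lattices $SL_n(\Z[X_1,\dots,X_d])$. A general theory, based on the algebraic rings considered by Kassabov and Sapir \cite{KS}, was then developed by I.~Rapinchuk \cite{R1}, \cite{R2}. In a related direction, Knudson \cite{Kn1}, \cite{Kn2} computed relative completions of $SL_n$ over $\Z[X]$, $\Z[X,X^{-1}]$, and coordinate rings of smooth curves over number fields. We recall the terminology and results of \cite{R1} and \cite{R2}, which are the closest to ours.

Let $\Phi$ be a reduced irreducible root system of rank $\geq 2$, let $G$ be the simply connected Chevalley--Demazure group scheme of type $\Phi$, and let $K$ be an algebraically closed field of characteristic $0$. For a commutative ring $R$, the root elements $e_\alpha(r)$ generate the elementary subgroup $E(\Phi,R)\subset G(R)$. A representation
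$$
\rho\colon E(\Phi,R)\to GL_m(K)
$$
has a \emph{standard description} if there are a finite-dimensional commutative $K$-algebra $B$, a ring homomorphism $f\colon R\to B$ with Zariski-dense image, and a morphism of algebraic groups $\sigma\colon G(B)\to GL_m(K)$ such that $\rho$ agrees with $\sigma\circ G(f)$ on a subgroup of finite index. Write $H$ for the Zariski closure of the image of $\rho$, and $U$ for the unipotent radical of its identity component $H^\circ$. \emph{Condition} (Z) is the requirement that $Z(H^\circ)\cap U=\{e\}$. For a ring homomorphism $g\colon R\to K$, let $\Der^g(R,K)$ be the space of derivations $R\to K$, where $K$ is an $R$-module via $g$.

Rapinchuk works with \emph{nice pairs} $(\Phi,R)$: he assumes $2\in R^\times$ if $\Phi\supset\mathsf B_2$, and $6\in R^\times$ if $\Phi=\mathsf G_2$. For these, he proves in \cite{R1} that $\rho$ has a standard description if $R$ is semilocal or if (Z) holds, and that (Z) holds when $U$ is commutative. The main theorem of \cite{R2} says that (Z) holds for every $\rho$ provided that $\dim_K\Der^g(R,K)\leq 1$ for all $g$. This covers smooth curves over number fields, but no singular ones.

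Our first result allows tangent spaces of any dimension. We call $a,b\in R$ \emph{algebraically dependent} if $P(a,b)=0$ for some nonzero $P\in\Z[X,Y]$.

\begin{thm}\label{T-Main}
Let $K$ be an algebraically closed field of characteristic $0$, $\Phi$ a reduced irreducible root system of rank $\geq2$, and $R$ any commutative ring. Suppose that each ring homomorphism $g\colon R\to K$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(A)] $\dim_K\Der^g(R,K)\leq1$;
\item[(B)] there is $u\in R$ with $g(u)\neq0$ such that any two elements of $R[1/u]$ are algebraically dependent.
\end{itemize}
Then every representation $\rho\colon E(\Phi,R)\to GL_m(K)$ satisfies {\rm (Z)} and has a standard description.
\end{thm}

The case where $(\Phi,R)$ is nice and (A) holds for all $g$ is \cite[Theorem 1.1]{R2}. Our second result shows that for rings of finite type no further extension is possible.

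\begin{thm}\label{T-Sharp}
Let $K$ and $\Phi$ be as in Theorem \ref{T-Main}.
\begin{itemize}
\item[(i)] Let $R$ be a finitely generated commutative ring or, more generally, a commutative ring such that $R\otimes\Q$ is a finitely generated $\Q$-algebra. Then all finite-dimensional representations of $E(\Phi,R)$ over $K$ have a standard description if and only if $R\otimes\Q$ has Krull dimension $\leq1$.
\item[(ii)] Let $R\neq 0$ be a finitely generated commutative algebra over a subfield $k\subset K$. Then all finite-dimensional representations of $E(\Phi,R)$ over $K$ have a standard description if and only if either $\dim R=0$, or $\dim R=1$ and $k$ is algebraic over $\Q$.
\end{itemize}
\end{thm}

\begin{rem}
The introduction of \cite{R1} anticipated standard descriptions for all nice pairs. Later, \cite[Remark 1.2(b)]{R2} suggested that, without further assumptions, they are likely to fail once $\dim_K\Der^g(R,K)\geq2$. We know of no earlier example of such a failure. Theorem \ref{T-Sharp} shows that failures do occur, and that they are governed by the Krull dimension and not by the dimension of the tangent spaces.
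\end{rem}

\begin{cor}\label{C-Curves}
All finite-dimensional representations over $K$ of the following groups have a standard description:
\begin{itemize}
\item[(i)] $E(\Phi,R)$, where $R$ is a subring of the coordinate ring of an affine curve over a number field; the curve may be singular, reducible, and nonreduced;
\item[(ii)] $G(\Z[X])$, for every $\Phi$ of rank $\geq 2$; in particular, $Sp_{2n}(\Z[X])$ for $n\geq2$.
\end{itemize}
\end{cor}

The nonstandard representations all have the same origin. Let $\g$ be the Lie algebra of $G$ over $K$. For a commutative $K$-algebra $A$, the Lie algebra $\g\otimes A$ has a universal central extension $\hg(A)$, whose kernel is $\Om(A)=\Omega^1_{A/K}/dA$ by a theorem of Kassel \cite{Ka}. Theorem \ref{T-Structure} below describes the representations of $E(\Phi,R)$, for every commutative ring $R$, in terms of these extensions. For universal lattices the description takes the following form, in which $\X_\alpha\in\g$ denotes the Chevalley root vector.

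\begin{thm}\label{T-Poly}
Let $R=\Z[X_1,\dots,X_d]$ and $A=K[X_1,\dots,X_d]$. The formula
$$
\rho(e_\alpha(r))=\rho_0(e_\alpha(r))\cdot\exp\varphi(\X_\alpha\otimes r)
$$
defines a bijection between the representations $\rho\colon E(\Phi,R)\to GL_m(K)$ and the pairs $(\rho_0,\varphi)$, where $\rho_0\colon E(\Phi,R)\to GL_m(K)$ is a representation with finite image and $\varphi\colon\hg(A)\to\mathfrak{gl}_m(K)$ is a Lie algebra homomorphism whose image commutes with that of $\rho_0$. The representation $\rho$ has a standard description if and only if $\varphi$ vanishes on $\Om(A)$.
\end{thm}

The argument in \cite{R2} depends on the splitting of the central extensions of $G(K[\varepsilon])$. At a singular point the corresponding extensions need not split, and we show instead that $E(\Phi,R)$ cannot be lifted to them. After a review in \S\ref{S-2}, we construct in \S\ref{S-3} a homomorphism $K_2(\Phi,B)\to\Om(B)$ for each finite-dimensional $K$-algebra $B$. In \S\ref{S-4} we prove that rigidity holds exactly when the image of $K_2(\Phi,R)$ always spans $\Om(B)$. The main step is taken in \S\ref{S-5}, where we produce enough elements of $K_2(\Phi,R)$ by comparing a plane curve with its normalization. Theorems \ref{T-Main} and \ref{T-Sharp} are proved in \S\ref{S-6}; there we bound the poles of logarithmic forms to show that in higher dimension $K_2(\Phi,R)$ is too small. Corollary \ref{C-Curves}, Theorem \ref{T-Poly}, and some examples are treated in \S\ref{S-7}.

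\vskip2mm

\noindent{\bf Notations and conventions.} Rings are commutative and unital, and the zero ring is allowed. The symbols $K$, $\Phi$, $G$, and $\g$ keep the meanings given above. We fix a Chevalley basis of $\g$, with $\HH_\alpha=[\X_\alpha,\X_{-\alpha}]$ and $[\X_\alpha,\X_\beta]=N_{\alpha\beta}\X_{\alpha+\beta}$. The Killing form is $\kappa$, and
$$
\kappa_\alpha=\kappa(\X_\alpha,\X_{-\alpha})=\tfrac12\kappa(\HH_\alpha,\HH_\alpha)\neq0.
$$
We write $[x,y]=xyx^{-1}y^{-1}$ in a group, and $R_\Q=R\otimes_\Z\Q$, $R_K=R\otimes_\Z K$. The letter $B$ always denotes a finite-dimensional $K$-algebra, and $G(B)$ is regarded as an algebraic group over $K$. A ring homomorphism $f\colon R\to B$ has Zariski-dense image exactly when $f(R)$ spans $B$ over $K$; we then call $f$ \emph{dense}.

\section{A short review of Steinberg groups}\label{S-2}

The Steinberg group $\St(\Phi,R)$ has generators $\tilde x_\alpha(r)$ ($\alpha\in\Phi$, $r\in R$) and relations
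\begin{align}
\tilde x_\alpha(r)\tilde x_\alpha(t)&=\tilde x_\alpha(r+t),\label{E-Add}\\
[\tilde x_\alpha(r),\tilde x_\beta(t)]&=\prod_{i,j\geq1}\tilde x_{i\alpha+j\beta}(N^{i,j}_{\alpha\beta}r^it^j)\qquad(\beta\neq-\alpha).\label{E-Comm}
\end{align}
The product runs over the roots $i\alpha+j\beta$, and the $N^{i,j}_{\alpha\beta}$ are the integers of Chevalley's commutator formula \cite{Stb1}. If $\alpha+\beta\in\Phi$, then $N^{1,1}_{\alpha\beta}=N_{\alpha\beta}\in\{\pm1,\pm2,\pm3\}$. The kernel of the surjection $\pi_R\colon\St(\Phi,R)\to E(\Phi,R)$, $\tilde x_\alpha(r)\mapsto e_\alpha(r)$, is $K_2(\Phi,R)$. The maps induced on these groups by a ring homomorphism $f$ are denoted by $f_*$.

For $u,v\in R^\times$, put $\tilde w_\alpha(u)=\tilde x_\alpha(u)\tilde x_{-\alpha}(-u^{-1})\tilde x_\alpha(u)$ and
$$
\tilde h_\alpha(u)=\tilde w_\alpha(u)\tilde w_\alpha(-1),\quad h_\alpha(u)=\pi_R(\tilde h_\alpha(u)),\quad (u,v)_\alpha=\tilde h_\alpha(u)\tilde h_\alpha(v)\tilde h_\alpha(uv)^{-1}.
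$$
Conjugation by $\tilde h_\alpha(v)$ takes $\tilde x_{\pm\alpha}(r)$ to $\tilde x_{\pm\alpha}(v^{\pm2}r)$ by \cite[3.8]{St1}. It therefore takes $\tilde h_\alpha(u)$ to $\tilde h_\alpha(uv^2)\tilde h_\alpha(v^2)^{-1}$, so that
\begin{equation}\label{E-HComm}
[\tilde h_\alpha(u),\tilde h_\alpha(v)]=(u,v^2)_\alpha.
\end{equation}

\begin{thm}\label{T-Symbols}
Fix a long root $\alpha$.
\begin{itemize}
\item[(i)] {\rm (Stein \cite[Theorem 2.13]{St2})} If $R$ is a local ring, then $K_2(\Phi,R)$ is central in $\St(\Phi,R)$ and is generated by the symbols $(u,v)_\alpha$.
\item[(ii)] {\rm (Matsumoto \cite{Mat})} Let $L$ be an infinite field and $\delta$ a bimultiplicative map from $L^\times\times L^\times$ to an abelian group, with $\delta(u,1-u)=0$ for $u\neq0,1$. Then $(u,v)_\alpha\mapsto\delta(u,v)$ extends to a homomorphism on $K_2(\Phi,L)$.
\end{itemize}
\end{thm}

Part (ii) is immediate from Matsumoto's presentation, which is reproduced in \cite[Theorem 2.4]{R2}.

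\begin{lemma}\label{L-Roots}
Every root $\alpha$ is a sum of two roots different from $\pm\alpha$. Moreover, $\tilde x_\alpha(R)$ lies in the subgroup generated by the $\tilde x_\gamma(R)$ with $\gamma\neq\pm\alpha$.
\end{lemma}
\begin{proof}
Some plane containing $\alpha$ meets $\Phi$ in a system of type $\mathsf A_2$, $\mathsf B_2$, or $\mathsf G_2$, and in these systems the first assertion is clear. In each of them one can also write $\alpha=\beta+j\gamma$ with $N^{1,j}_{\beta\gamma}=\pm1$; here $j=2$ for a long root of $\mathsf B_2$, and $j=1$ otherwise. Now apply (\ref{E-Comm}) to $[\tilde x_\beta(r),\tilde x_\gamma(1)]$.
\end{proof}

\begin{cor}\label{C-Finite}
If $R$ is a finite ring, then $\St(\Phi,R)$ is finite.
\end{cor}
\begin{proof}
If $R$ is local, the center of $\St(\Phi,R)$ has finite index by Theorem \ref{T-Symbols}(i), so the commutator subgroup is finite by Schur's theorem. The abelianization is generated by finitely many elements of finite order, so it is finite too. In general, $R$ is a product of local rings $R_i$. The images of the groups $\St(\Phi,R_i)$ generate $\St(\Phi,R)$, and they commute with each other by (\ref{E-Comm}) and Lemma \ref{L-Roots}.
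\end{proof}

For an ideal $I$ of a ring $S$, let $G(S,I)$ be the kernel of $G(S)\to G(S/I)$. Let $E(\Phi,I)$ be the subgroup generated by the $e_\alpha(I)$, and $E(\Phi,S,I)$ its normal closure in $E(\Phi,S)$.

\begin{thm}[Vaserstein {\cite[Theorems 1 and 2]{V}}]\label{T-Vas}
For any ideal $J$ of any ring $S$:
\begin{itemize}
\item[(i)] $[E(\Phi,S),G(S,J)]\subset E(\Phi,S,J)$;
\item[(ii)] $E(\Phi,S,J)$ is generated by the elements $e_{-\alpha}(s)e_\alpha(a)e_{-\alpha}(-s)$ with $\alpha\in\Phi$, $s\in S$, $a\in J$.
\end{itemize}
\end{thm}

Part (i) says in particular that $E(\Phi,S)/E(\Phi,S,J)$ is a central extension of $E(\Phi,S/J)$. Part (ii) gives the following version of a lemma of Tits \cite{Ti}.

\begin{cor}\label{C-Tits}
For any ideal $I\subset S$, we have $E(\Phi,S,6I^2)\subset E(\Phi,I)$.
\end{cor}
\begin{proof}
Write $\alpha=\beta+\gamma$ and apply the commutator formula to $[e_\beta(p),e_\gamma(q)]$ with $p,q\in I$. Since $N_{\beta\gamma}$ divides $6$, this shows that $e_\alpha(6I^2)$ lies in the group generated by the $e_\mu(I)$ with $\mu\neq\pm\alpha$. By the same formula, conjugation by $e_{-\alpha}(s)$ takes that group into $E(\Phi,I)$.
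\end{proof}

We also need the following standard fact.

\begin{lemma}\label{L-NilSurj}
If $\n\subset R$ is a nilpotent ideal, then $K_2(\Phi,R)\to K_2(\Phi,R/\n)$ is surjective.
\end{lemma}
\begin{proof}
Lift $z\in K_2(\Phi,R/\n)$ to $w\in\St(\Phi,R)$. Then $\pi_R(w)\in G(R,\n)$. The big cell is an open neighborhood of the identity section, so $\pi_R(w)$ is an $R$-point of it. As $G$ is simply connected, $\pi_R(w)$ is therefore a product of elements $e_\alpha(p)$ and $h_\alpha(1+p)$ with $p\in\n$. The corresponding product $w'$ of elements $\tilde x_\alpha(p)$ and $\tilde h_\alpha(1+p)$ has trivial image in $\St(\Phi,R/\n)$. Thus $ww'^{-1}\in K_2(\Phi,R)$ lifts $z$.
\end{proof}

\section{On a central extension of $G(B)$}\label{S-3}

For a $K$-algebra $A$, let $\langle a,b\rangle$ denote the class of $a\,db$ in $\Om(A)=\Omega^1_{A/K}/dA$. This pairing is $K$-bilinear and alternating, and its values span $\Om(A)$. We have $\Om(A_1\times A_2)=\Om(A_1)\oplus\Om(A_2)$. For an ideal $\mathfrak a\subset A$, the map $\Om(A)\to\Om(A/\mathfrak a)$ is surjective, and its kernel is spanned by $\langle\mathfrak a,A\rangle$.

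Let $\hg(A)=(\g\otimes A)\oplus\Om(A)$ be the Lie algebra in which $\Om(A)$ is central and
$$
[x\otimes a,y\otimes b]=[x,y]\otimes ab+\kappa(x,y)\langle a,b\rangle.
$$
Kassel's theorem \cite{Ka} states that $\hg(A)$ is the universal central extension of the $K$-Lie algebra $\g\otimes A$. It is perfect and is generated by the elements $\X_\alpha\otimes a$. The next lemma is also essentially contained in \cite{Ka}.

\begin{lemma}\label{L-Pres}
Let $\xi_\alpha$ $(\alpha\in\Phi)$ be $K$-linear maps from $A$ to a Lie algebra such that
\begin{equation}\label{E-LieRel}
[\xi_\alpha(a),\xi_\beta(b)]=N_{\alpha\beta}\,\xi_{\alpha+\beta}(ab)\qquad(\beta\neq-\alpha),
\end{equation}
the right side being $0$ if $\alpha+\beta\notin\Phi$. Then $\X_\alpha\otimes a\mapsto\xi_\alpha(a)$ extends to a homomorphism on $\hg(A)$.
\end{lemma}
\begin{proof}
We may take the target to be the Lie algebra $\mathfrak s$ defined by these generators and relations. It maps onto $\g\otimes A$, injectively on each $\xi_\alpha(A)$. Let $\mathfrak s_0$ be the span of all the elements $\eta=[\xi_\alpha(a),\xi_{-\alpha}(b)]$. We claim that $[\eta,\xi_\beta(A)]\subset\xi_\beta(A)$. For $\beta\neq\pm\alpha$, this follows from the Jacobi identity and (\ref{E-LieRel}). For $\beta=\pm\alpha$, write $\beta=\gamma+\mu$ as in Lemma \ref{L-Roots} and apply the derivation ${\rm ad}\,\eta$ to $\xi_\beta(c)=N_{\gamma\mu}^{-1}[\xi_\gamma(c),\xi_\mu(1)]$.

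It follows that $\mathfrak s=\mathfrak s_0+\sum_\alpha\xi_\alpha(A)$, so the kernel $\mathfrak z$ of $\mathfrak s\to\g\otimes A$ lies in $\mathfrak s_0$. Then $[\mathfrak z,\xi_\beta(A)]\subset\mathfrak z\cap\xi_\beta(A)=0$, so $\mathfrak z$ is central. Kassel's theorem gives a homomorphism $\hg(A)\to\mathfrak s$ over $\g\otimes A$. It sends $\X_\beta\otimes c=N_{\gamma\mu}^{-1}[\X_\gamma\otimes c,\X_\mu\otimes1]$ to $\xi_\beta(c)$, because brackets are insensitive to central terms.
\end{proof}

Now let $B$ be finite-dimensional. Write $B=\bar B\oplus\n_B$, where $\n_B$ is the nilradical and $\bar B\simeq K\times\dots\times K$ is the span of the idempotents. Since $d\bar B=0$, we have $\langle B,\bar B\rangle=0$. Thus $\Om(B)$ is spanned by $\langle\n_B,\n_B\rangle$. Also, $\hg(B)$ is the semidirect product of the semisimple subalgebra $\g\otimes\bar B$ and the nilpotent ideal $\mathfrak u=(\g\otimes\n_B)\oplus\Om(B)$. It is therefore the Lie algebra of the connected algebraic group
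$$
\hG(B)=G(\bar B)\ltimes\exp(\mathfrak u).
$$
The group $G(\bar B)$ is simply connected. The ideal $\mathfrak u$ is the radical of a perfect Lie algebra, so it acts nilpotently in all finite-dimensional representations of $\hg(B)$. Consequently, \emph{every homomorphism from $\hg(B)$ to the Lie algebra of a linear algebraic group is the differential of a unique morphism defined on $\hG(B)$.} In particular, $\hG(B)$ is functorial in $B$. Since $G(B)=G(\bar B)\ltimes\exp(\g\otimes\n_B)$, we also obtain a central extension
$$
1\to\Om(B)\to\hG(B)\to G(B)\to1,
$$
where $\Om(B)$ is identified with a vector group by the exponential map.

For any system $\Phi^+$ of positive roots, $\bigoplus_{\alpha\in\Phi^+}\X_\alpha\otimes B$ is a subalgebra of $\hg(B)$. It raises weights, so it acts nilpotently in every finite-dimensional representation. Hence it is the Lie algebra of a unipotent subgroup of $\hG(B)$, and this subgroup maps injectively to $G(B)$. Each of the relations (\ref{E-Add}), (\ref{E-Comm}) involves roots from a single positive system. So there is a homomorphism
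$$
\theta_B\colon\St(\Phi,B)\to\hG(B),\qquad\tilde x_\alpha(b)\mapsto\exp(\X_\alpha\otimes b),
$$
lifting $\pi_B$. It restricts to a homomorphism
$$
\reg_B\colon K_2(\Phi,B)\to\Om(B),
$$
which is functorial in $B$. Its values on symbols are given by a formula familiar from Bloch's work \cite{Bl} on stable $K_2$. For a unit $u=\bar u(1+p)$, with $\bar u\in\bar B^\times$ and $p\in\n_B$, we put $\log u=\log(1+p)\in\n_B$.

\begin{lemma}\label{L-Reg}
For $u,v\in B^\times$, we have $\reg_B((u,v)_\alpha)=\kappa_\alpha\langle\log u,\log v\rangle$.
\end{lemma}
\begin{proof}
Every unit of $B$ is a square, so write $v=w^2$. By (\ref{E-HComm}), the left side is the commutator of any two lifts of $h_\alpha(u)$ and $h_\alpha(w)$ to $\hG(B)$. Take the lifts $h_\alpha(\bar u)\exp(\HH_\alpha\otimes\log u)$ and $h_\alpha(\bar w)\exp(\HH_\alpha\otimes\log w)$. The torus $h_\alpha(\bar B^\times)$ centralizes $\HH_\alpha\otimes\n_B$, since $\langle\bar B,B\rangle=0$. So the commutator is the central element
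$$
[\HH_\alpha\otimes\log u,\HH_\alpha\otimes\log w]=2\kappa_\alpha\langle\log u,\log w\rangle=\kappa_\alpha\langle\log u,\log v\rangle.\qedhere
$$
\end{proof}

For a ring homomorphism $f\colon R\to B$, we set $\theta_f=\theta_B\circ f_*$ and define
$$
\Lambda(f)=\text{the $K$-span of }\ \reg_B(f_*K_2(\Phi,R))\ \text{ in }\Om(B).
$$
If $\iota\colon R'\to R$ is a ring homomorphism and $p\colon B\to B'$ is a $K$-algebra homomorphism, then
\begin{equation}\label{E-Funct}
\Lambda(f\circ\iota)\subset\Lambda(f)\qquad\text{and}\qquad\Lambda(p\circ f)=p_*\Lambda(f).
\end{equation}
If $f$ is dense, then $\theta_f$ has Zariski-dense image, because the closure of that image contains all the groups $\exp(\X_\alpha\otimes B)$.

The following observation is the counterpart in our setting of \cite[Proposition 3.1 and Lemma 4.2]{R2}.

\begin{lemma}\label{L-Der}
Let $B$ be local, $f\colon R\to B$ dense, and $g\colon R\to K$ the composition of $f$ with the residue map. If $\dim_K\Der^g(R,K)\leq1$, then $\Om(B)=0$.
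\end{lemma}
\begin{proof}
Composition with $f$ embeds the space of $K$-derivations $B\to K$, which is dual to $\n_B/\n_B^2$, into $\Der^g(R,K)$. So $B$ is a quotient of $K[X]$, and $\Om(K[X])=0$.
\end{proof}

\section{Standard descriptions and condition (Z)}\label{S-4}

In this section $R$ is an arbitrary ring. The next theorem follows the generators-and-relations approach of \cite{Stb2} and \cite{R1}. For nice pairs, the algebra $B$ and a representation of $\St(\Phi,B)$ were constructed in \cite{R1} by means of algebraic rings. We use the Jordan decomposition instead, which removes the need for niceness.

\begin{thm}\label{T-Structure}
Let $\rho\colon\St(\Phi,R)\to GL_m(K)$ be a representation. There exist a dense homomorphism $f\colon R\to B$, a morphism $\hs\colon\hG(B)\to GL_m(K)$, and a representation $\rho_0$ of $\St(\Phi,R)$ whose image is finite and commutes with that of $\hs$, such that
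\begin{equation}\label{E-Decomp}
\rho=\rho_0\cdot(\hs\circ\theta_f).
\end{equation}
A representation of this form factors through $E(\Phi,R)$ if and only if $\rho_0$ does and $\hs$ is trivial on $\Lambda(f)$.
\end{thm}
\begin{proof}
\emph{Step 1: separating semisimple and unipotent parts.} Let $\rho(\tilde x_\alpha(r))=s_\alpha(r)u_\alpha(r)$ be the Jordan decomposition. On any nilpotent subgroup of $GL_m(K)$, the maps taking an element to its semisimple part and to its unipotent part are homomorphisms with commuting images \cite[Chapter 7]{W}. We apply this to the group generated by the $\rho(\tilde x_\alpha(R))$, $\alpha\in\Phi^+$, for every positive system $\Phi^+$. It follows that the $s_\alpha(r)$ satisfy (\ref{E-Add}) and (\ref{E-Comm}), and so do the $u_\alpha(r)$. They therefore define representations $\rho_0$ and $\rho_1$ of $\St(\Phi,R)$. It also follows that $s_\alpha(r)$ commutes with $u_\beta(t)$ for $\beta\neq-\alpha$, and then for all $\beta$ by Lemma \ref{L-Roots}. So $\rho_0$ and $\rho_1$ have commuting images, and $\rho=\rho_0\rho_1$.

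\vskip1mm

\emph{Step 2: each $s_\alpha(R)$ is finite.} Write $\alpha=\beta+\gamma$ and choose $\Phi^+$ containing $\beta$ and $\gamma$. The group $M$ generated by the $s_\mu(R)$, $\mu\in\Phi^+$, is nilpotent and consists of semisimple elements. So the identity component of its Zariski closure is a torus $T$. An element of $M$ acts on the character lattice of $T$ with finite order and, by nilpotency, unipotently; hence it acts trivially. Thus the center of $M$ has finite index, and $[M,M]$ is finite by Schur's theorem.

Fix $r\in R$, and let $w_{ij}$ be the class of $s_{i\beta+j\gamma}(N^{i,j}_{\beta\gamma}r^i)$ in $M/[M,M]$, written additively (with $w_{ij}=0$ if $i\beta+j\gamma\notin\Phi$). Relation (\ref{E-Comm}) for $[s_\beta(lr),s_\gamma(n)]$ gives
$$
\sum_{1\leq i,j\leq3}l^in^jw_{ij}=0\qquad\text{for all }l,n\in\Z.
$$
By Vandermonde's determinant, $w_{11}$ is killed by a positive integer independent of $r$. So $s_\alpha(R)$ is a commutative subgroup of $GL_m(K)$ of bounded exponent, and is therefore finite.

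\vskip1mm

\emph{Step 3: $\rho_0$ has finite image.} By Step 2, $I=\bigcap_\alpha\ker s_\alpha$ is an additive subgroup of finite index in $R$. Passing to the subring generated by a set of coset representatives does not change the image of $\rho_0$. So in this step we may assume that $R$ is finitely generated.

Let $J$ be the ideal generated by the elements $r^2(t^2-t)$ with $r\in I$ and $t\in R$. Taking $r=[R:I]$ and $t=-1$, we see that $R/J$ is killed by a positive integer. For each $t\in R$, some difference $t^j-t^i$ with $j>i$ lies in $I$, so $R/J$ is integral over $\Z$. Hence $R/J$ is finite. By Corollary \ref{C-Finite}, it suffices to show that $s_\alpha(J)=1$ for all $\alpha$. In the formulas below, the signs depend only on the roots.

Suppose that $\Phi$ is simply laced, or that $\alpha$ is a long root of $\mathsf G_2$. Then $s_\alpha(\pm rt)=[s_\beta(r),s_\gamma(t)]$ for suitable $\beta,\gamma$. So $s_\alpha$ is trivial on the ideal $RI$ generated by $I$, which contains $J$.

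Next, a short root of $\mathsf G_2$ has the form $\beta+2\gamma$ for a base $\{\beta,\gamma\}$ with $\beta$ long. For $r\in RI$ and $t\in R$, all the factors belonging to long roots in relation (\ref{E-Comm}) for $[s_\beta(r),s_\gamma(t)]$ are trivial, and we are left with
\begin{equation}\label{E-Short}
s_{\beta+\gamma}(rt)=s_{\beta+2\gamma}(\pm rt^2).
\end{equation}
Replacing $(r,t)$ by $(rt,1)$ does not change the left side. So $s_{\beta+2\gamma}(r(t^2-t))=1$ for all $r\in RI$ and $t\in R$, and thus $s_{\beta+2\gamma}(J)=1$.

Finally, let $\Phi$ be doubly laced. Every root lies in a subsystem of type $\mathsf B_2$; let $\{\beta,\gamma\}$ be any base of such a subsystem, with $\beta$ long. Then (\ref{E-Short}) holds whenever $s_\beta(r)=1$. Let $r\in I$ and $t,v\in R$. The element $s_{-\beta}(v)$ commutes with $s_{\beta+2\gamma}(R)$, so by (\ref{E-Short}) it commutes with $s_{\beta+\gamma}(rt)$. By (\ref{E-Comm}), this means that
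$$
s_\gamma(vrt)=s_{\beta+2\gamma}(\pm vr^2t^2).
$$
Replacing $(v,t)$ by $(vt,1)$ gives $s_{\beta+2\gamma}(vr^2(t^2-t))=1$. This proves $s_\alpha(J)=1$ for all long roots $\alpha$. Now (\ref{E-Short}), with $r\in J$ and $t=1$, proves it for the short roots.

\vskip1mm

\emph{Step 4: the unipotent part.} The additive maps $\xi_\alpha(r)=\log u_\alpha(r)$ extend to $K$-linear maps $A=R_K\to\mathfrak{gl}_m(K)$. Both sides of relation (\ref{E-Comm}) for $[u_\alpha(lr),u_\beta(nt)]$ are polynomial in $l,n\in\Z$, and comparing the coefficients of $ln$ gives (\ref{E-LieRel}). Lemma \ref{L-Pres} now yields a homomorphism $\varphi\colon\hg(A)\to\mathfrak{gl}_m(K)$ with $\varphi(\X_\alpha\otimes r)=\xi_\alpha(r)$.

The subspace $\mathfrak a=\{a\in A\mid\varphi(\g\otimes a)=0\}$ has finite codimension. For $a\in\mathfrak a$ and $b\in A$, the map $\varphi$ kills $[x,y]\otimes ab+\kappa(x,y)\langle a,b\rangle$ for all $x,y\in\g$. Taking $x=y=\HH_\alpha$ shows that $\varphi(\langle a,b\rangle)=0$, and it then follows that $ab\in\mathfrak a$. So $\mathfrak a$ is an ideal, and $\varphi$ factors through $\hg(B)$ for $B=A/\mathfrak a$. Let $f\colon R\to B$ be the natural map and $\hs$ the morphism on $\hG(B)$ with differential $\varphi$. Then $\rho_1=\hs\circ\theta_f$, as one sees on generators. Since $\theta_f$ has dense image, the image of $\hs$ commutes with that of $\rho_0$. This proves (\ref{E-Decomp}).

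For $z\in K_2(\Phi,R)$, the element $\rho_0(z)$ has finite order, while $\hs(\theta_f(z))\in\hs(\Om(B))$ is unipotent. So $\rho(z)=1$ if and only if both are trivial. The kernel of $\hs$ on $\Om(B)$ is a $K$-subspace, and the last assertion follows.
\end{proof}

For nice pairs, the implication (iii)$\Rightarrow$(ii) in the next statement is \cite[Theorem 6.7]{R1}.

\begin{prop}\label{P-Equiv}
For a representation $\rho$ of $E(\Phi,R)$ written in the form {\rm (\ref{E-Decomp})}, the following are equivalent:
\begin{itemize}
\item[(i)] $\hs$ is trivial on $\Om(B)$;
\item[(ii)] $\rho$ has a standard description;
\item[(iii)] condition {\rm (Z)} holds.
\end{itemize}
\end{prop}
\begin{proof}
If (i) holds, then $\hs$ descends to $G(B)$ and gives a standard description on $\ker\rho_0$. Conversely, suppose that $\rho$ agrees with $\sigma'\circ G(f')$ on a subgroup of finite index. For each $\alpha$ and $r$, some positive power of $e_\alpha(r)$ lies both in this subgroup and in $\ker\rho_0$. Taking logarithms, we get
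$$
d\hs(\X_\alpha\otimes f(r))=d\sigma'(\X_\alpha\otimes f'(r)).
$$
Call this common value $\xi_\alpha(r)$, and consider $[\xi_\alpha(a),\xi_{-\alpha}(b)]-[\xi_\alpha(ab),\xi_{-\alpha}(1)]$. Computed through $d\hs$, it equals $\kappa_\alpha\,d\hs(\langle f(a),f(b)\rangle)$. Computed through $d\sigma'$, it equals $0$. Since $f$ is dense, (i) follows.

Next, $\theta_f$ maps every subgroup of finite index onto a dense subgroup of the connected group $\hG(B)$, so $H^\circ=\hs(\hG(B))$. The group $\hs(\Om(B))$ is connected, unipotent, and central in $H^\circ$, so (iii) implies (i). If (i) holds, then the Lie algebra of $H^\circ$ is a quotient of $\g\otimes B$. As a $\g$-module it is a sum of copies of $\g$, so it has trivial center. Then $Z(H^\circ)$ is finite, and it meets the torsion-free group $U$ trivially.
\end{proof}

\begin{cor}\label{C-Crit}
All finite-dimensional representations of $E(\Phi,R)$ over $K$ have a standard description if and only if $\Lambda(f)=\Om(B)$ for every dense homomorphism $f\colon R\to B$.
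\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{T-Structure} and Proposition \ref{P-Equiv}. If $\Lambda(f)\neq\Om(B)$, let $\hs$ be a faithful representation of the linear algebraic group $\hG(B)/\Lambda(f)$. By the same two results, $\hs\circ\theta_f$ is a representation of $E(\Phi,R)$ with no standard description.
\end{proof}

\section{On algebraically dependent pairs}\label{S-5}

This section is devoted to the following statement.

\begin{prop}\label{P-Key}
Let $f\colon R\to B$ be a ring homomorphism. If $a,b\in R$ are algebraically dependent, then $\langle f(a),f(b)\rangle\in\Lambda(f)$.
\end{prop}

We need two sources of elements of $K_2(\Phi,R)$. The first is a variant of the Dennis--Stein symbols \cite{DS}.

\begin{lemma}\label{L-DS}
Let $f\colon R\to B$ be a ring homomorphism and $a,b\in R$. If $1+nab\in R^\times$ for infinitely many $n\in\Z$, then $\langle f(a),f(b)\rangle\in\Lambda(f)$.
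\end{lemma}
\begin{proof}
For elements $p,q$ of any ring with $1+pq$ invertible, put
$$
y(p,q)=\tilde x_{-\alpha}\Big(\frac{-q}{1+pq}\Big)\,\tilde x_\alpha(p)\,\tilde x_{-\alpha}(q)\,\tilde x_\alpha\Big(\frac{-p}{1+pq}\Big).
$$
A computation in $SL_2$ shows that $y(p,q)$ lifts $h_\alpha(1+pq)$. Hence $y(p,q)y(pq,1)^{-1}$ lies in $K_2$. Now take $p=f(a)$ and $q=f(b)$. The formula
$$
z(t)=\theta_B\big(y(tp,q)\,y(tpq,1)^{-1}\big)
$$
defines a morphism from a Zariski-open neighborhood of $0\in K$ to $\hG(B)$. By hypothesis, $z(n)\in\Lambda(f)$ for infinitely many integers $n$. So $z$ takes all its values in $\Lambda(f)$, and $z'(0)\in\Lambda(f)$.

The curve $\theta_B(y(tp,q))$ passes through the identity at $t=0$, with tangent vector
$$
\X_{-\alpha}\otimes pq^2+\exp\big(-{\rm ad}(\X_{-\alpha}\otimes q)\big)(\X_\alpha\otimes p)-\X_\alpha\otimes p=\HH_\alpha\otimes pq+\kappa_\alpha\langle p,q\rangle.
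$$
In the same way, $\theta_B(y(tpq,1))$ has tangent vector $\HH_\alpha\otimes pq$. Therefore $z'(0)=\kappa_\alpha\langle p,q\rangle$.
\end{proof}

Lemma \ref{L-DS} handles nilpotent elements, but it says nothing about a ring such as $\Z[X^2,X^3]$. For such rings we will use symbols that exist only modulo an ideal. The next lemma shows that the obstruction to lifting them is torsion.

We recall some facts about nilpotent groups (see \cite[Chapter I]{HMR}). Every nilpotent group $N$ has a functorial \emph{rationalization} $N\to N_\Q$. It is characterized by three properties: $N_\Q$ is nilpotent and uniquely divisible, the kernel is torsion, and every element of $N_\Q$ has a positive power in the image. Rationalization is exact and preserves central extensions. By the Malcev correspondence, $N_\Q$ is the exponential of a nilpotent Lie algebra over $\Q$.

\begin{lemma}\label{L-Torsion}
Let $C$ be a noetherian ring with nilradical $\n$, and suppose that $C_K$ is a finite product of algebras of the form $K[\varepsilon]/(\varepsilon^d)$. Let
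$$
1\to Z\to\widetilde E\to E(\Phi,C)\to1
$$
be a central extension of abstract groups. Then for $u,v\in1+\n$, the commutator of any lifts of $h_\alpha(u)$ and $h_\alpha(v)$ to $\widetilde E$ has finite order.
\end{lemma}
\begin{proof}
The ideal $\n$ is nilpotent, so $N=E(\Phi,C)\cap G(C,\n)$ is a nilpotent normal subgroup of $E(\Phi,C)$. It contains $h_\alpha(u)$ and $h_\alpha(v)$. Let $\g_\Q$ be the $\Q$-span of the Chevalley basis, and set $\fl=\g_\Q\otimes\n_\Q$. This is a finite-dimensional nilpotent Lie algebra over $\Q$, and $G(C_\Q,\n_\Q)=\exp(\fl)$.

We first check that $N\to\exp(\fl)$ is the rationalization of $N$. Under an embedding of $G$ into a general linear group over $\Z$, an element of the kernel becomes a matrix $1+T$, with $T$ nilpotent and killed by a positive integer. By the binomial formula it has finite order. The elements of $\exp(\fl)$ having a positive power in the image of $N$ form a divisible subgroup, hence correspond to a Lie subalgebra $\fl'\subset\fl$. This subalgebra contains $\X_\beta\otimes\n_\Q$ for all $\beta$. It is stable under ${\rm Ad}\,e_{-\beta}(1)$, so it also contains $\HH_\beta\otimes\n_\Q$. Thus $\fl'=\fl$.

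Let $\widetilde N$ be the preimage of $N$ in $\widetilde E$; it is nilpotent. Rationalizing $1\to Z\to\widetilde N\to N\to1$, we obtain a central extension of Lie algebras
$$
0\to Z\otimes\Q\to\widetilde\fl\to\fl\to0.
$$
The group $E(\Phi,C)$ acts on it by conjugation, trivially on $Z\otimes\Q$ and by the adjoint action on $\fl$. Each linear form $\lambda$ on $Z\otimes\Q$ therefore gives a class $c_\lambda\in H^2(\fl,\Q)$ fixed by $E(\Phi,C)$. The element $e_\beta(c)$ acts on $H^2(\fl,\Q)$ as the exponential of the nilpotent operator induced by $\X_\beta\otimes c$. So $c_\lambda$ is annihilated by all the $\X_\beta\otimes c$, and hence by $\g_\Q\otimes C_\Q$.

We claim that $c_\lambda=0$; the computation is a standard one (compare \cite{GL}). Extend scalars to $K$, so that $\fl$ becomes a direct sum of algebras $\g\otimes\varepsilon K[\varepsilon]$, with $\varepsilon$ nilpotent. The algebra $\g\otimes C_K$ contains a product of copies of $\g$, one for each summand. By complete reducibility, $c_\lambda$ is represented by a cocycle $\omega$ invariant under this product. Invariance forces distinct summands to be orthogonal for $\omega$, and on a single summand it gives
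$$
\omega(x\otimes\varepsilon^i,y\otimes\varepsilon^j)=c_{i,j}\,\kappa(x,y),\qquad c_{i,j}=-c_{j,i}\qquad(i,j\geq1).
$$
The cocycle identity reads $c_{i+j,l}=c_{i,j+l}+c_{j,i+l}$. Fix $n\geq2$. Induction on $i$ gives $c_{i,n-i}=i\,c_{1,n-1}$ for $1\leq i\leq n-1$. Taking $i=n-1$ and using antisymmetry, we get $n\,c_{1,n-1}=0$. So $\omega=0$, which proves the claim.

A coboundary vanishes on pairs of commuting elements. So if two elements of $\fl$ commute, the bracket of their lifts to $\widetilde\fl$ is killed by every $\lambda$, and is therefore zero. Since $h_\alpha(u)$ and $h_\alpha(v)$ commute, the commutator of their lifts has trivial image in $\widetilde N_\Q=\exp(\widetilde\fl)$. It thus has finite order.
\end{proof}

The last step of the following proof uses the conductor of the normalization, as is customary in the $K$-theory of singular curves (see, e.g., \cite{GRW}). Corollary \ref{C-Tits} takes the place of excision, which allows us to work over $\Z$ and in rank $2$.

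\begin{proof}[Proof of Proposition \ref{P-Key}]
\emph{Step 1: reduction to a plane curve.} Let $P(a,b)=0$ with $P\neq0$. Multiplying $P$ by $X$, we may assume that its total degree $d$ is positive. For a suitable $n\in\Z$, the coefficient $l$ of $X^d$ in $P(X,Y+nX)$ is a nonzero integer. Then $la$ is integral over $\Z[b-na]$, and
$$
\langle f(la),f(b-na)\rangle=l\langle f(a),f(b)\rangle.
$$
So we may assume that $P$ is monic in $X$. By (\ref{E-Funct}), we may replace $R$ by $\Z[X,Y]/(P)$, and then $B$ by the span of $f(R)$. It thus suffices to prove that
\begin{equation}\label{E-Goal}
\Lambda(f)=\Om(B)
\end{equation}
whenever $R=\Z[X,Y]/(P)$, with $P$ monic in $X$, and $f$ is dense.

\vskip1mm

\emph{Step 2: reduction to a reduced curve.} Let $\n$ be the nilradical of $R$. The irreducible factors of $P$ may be taken monic in $X$, so $R/\n$ is again a ring of the same form. The span $\mathfrak b$ of $f(\n)$ is an ideal of $B$; let $f'\colon R/\n\to B/\mathfrak b$ be the induced map. The kernel of $\Om(B)\to\Om(B/\mathfrak b)$ is spanned by $\langle f(\n),f(R)\rangle$, so it lies in $\Lambda(f)$ by Lemma \ref{L-DS}. By Lemma \ref{L-NilSurj}, $\Lambda(f)$ maps onto $\Lambda(f')$. Hence (\ref{E-Goal}) for $f'$ implies (\ref{E-Goal}) for $f$, and we may assume that $R$ is reduced. Note that $R$ is also torsion-free.

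\vskip1mm

\emph{Step 3: removing generic points.} Write $B$ as a product of local algebras $B_i$, and let $g_i\colon R\to K$ be the corresponding homomorphisms to the residue fields. If $\ker g_i$ is a minimal prime, the localization of $R$ at it is a field of transcendence degree $1$ over $\Q$. Then $\dim_K\Der^{g_i}(R,K)=1$, so $\Om(B_i)=0$ by Lemma \ref{L-Der}. By (\ref{E-Funct}), we may discard these factors. Each remaining $\ker g_i$ contains a non-zero-divisor, because $R$ is reduced and noetherian. Taking a product of powers of such elements, we see that $\ker f$ contains a non-zero-divisor.

\vskip1mm

\emph{Step 4: passing to the normalization.} The integral closure of $R_\Q$ in its total ring of fractions is a finite $R_\Q$-module, and is the coordinate ring of a smooth, possibly disconnected, curve over $\Q$. Choose finitely many module generators that are integral over $R$, and let $S\supset R$ be the $R$-algebra they generate. Then $S$ is a finite $R$-module inside the total ring of fractions of $R$, and $S_\Q$ is the integral closure just described. Multiplying a common denominator for $S$ by a non-zero-divisor in $\ker f$, we find a non-zero-divisor $c\in R$ with
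$$
I:=cS\subset\ker f\subset R.
$$
Put $J=6I^2$ and $C=S/J$. Both $I$ and $J$ are ideals of $R$ as well as of $S$. The algebra $C_K=S_K/c^2S_K$ is the ring of a finite subscheme of a smooth curve, so $C$ satisfies the hypothesis of Lemma \ref{L-Torsion}.

Let $\mathfrak r$ be the radical of $J$ in $R$, and take $p,q\in\mathfrak r$. Then $u=1+p$ and $v=1+q$ become units in $R/J$. Choose $w_u,w_v\in\St(\Phi,R)$ lifting the elements $\tilde h_\alpha(u),\tilde h_\alpha(v)$ of $\St(\Phi,R/J)$, and set $z=[w_u,w_v]$. By Theorem \ref{T-Vas}(i), the group $\widetilde E=E(\Phi,S)/E(\Phi,S,J)$ is a central extension of $E(\Phi,C)$. The images of $w_u$ and $w_v$ in $\widetilde E$ lift $h_\alpha(u)$ and $h_\alpha(v)$. So Lemma \ref{L-Torsion} and Corollary \ref{C-Tits} give an integer $n\geq1$ such that, inside $G(S)$,
$$
\pi_R(z^n)\in E(\Phi,S,J)\subset E(\Phi,I).
$$
Now $I\subset R$, and $G(R)\to G(S)$ is injective. Hence there is an element $y\in\St(\Phi,R)$, a product of generators $\tilde x_\beta(r)$ with $r\in I$, such that
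$$
z^ny\in K_2(\Phi,R).
$$
Since $f(I)=0$, we have $f_*(y)=1$. Since $f$ factors through $R/J$, formula (\ref{E-HComm}) gives $f_*(z)=(f(u),f(v)^2)_\alpha$. By Lemma \ref{L-Reg},
$$
\langle\log(1+f(p)),\log(1+f(q))\rangle=\frac1{2n\kappa_\alpha}\reg_B(f_*(z^ny))\in\Lambda(f).
$$
Apply this to $ip$ and $jq$ for all $i,j\in\Z$. The left side becomes a polynomial in $i$ and $j$ with values in $\Lambda(f)$. Its coefficient of $ij$, which is $\langle f(p),f(q)\rangle$, therefore lies in $\Lambda(f)$.

Finally, $(R/\mathfrak r)_\Q$ is a reduced finite-dimensional $\Q$-algebra, so $(R/\mathfrak r)_K$ is a product of copies of $K$. It follows that the span of $f(\mathfrak r)$ is a nilpotent ideal of $B$ with reduced quotient, so it equals $\n_B$. As $\langle\n_B,\n_B\rangle$ spans $\Om(B)$, this proves (\ref{E-Goal}).
\end{proof}

\section{Proofs of Theorems \ref{T-Main} and \ref{T-Sharp}}\label{S-6}

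\begin{proof}[Proof of Theorem \ref{T-Main}]
Let $f\colon R\to B$ be dense. Write $B$ as a product of local algebras $B_i$, with corresponding homomorphisms $g_i\colon R\to K$. By Proposition \ref{P-Equiv} and Corollary \ref{C-Crit}, it suffices to show that $\Lambda(f)$ contains each summand $\Om(B_i)$ of $\Om(B)$. If $g_i$ satisfies (A), this summand is zero by Lemma \ref{L-Der}.

Suppose that $g_i$ satisfies (B), with the element $u$. For $a,b\in R$, there are a nonzero $P\in\Z[X,Y]$ and $n\geq0$ such that $u^nP(ua,ub)=0$ in $R$. Then $X^nP$ vanishes at $(ua,ub)$, so $\langle f(ua),f(ub)\rangle\in\Lambda(f)$ by Proposition \ref{P-Key}. By bilinearity, $\Lambda(f)$ contains $\langle f(u)B,f(u)B\rangle$. Since $g_i(u)\neq0$, we have $f(u)B\supset B_i$, and so $\Om(B_i)\subset\Lambda(f)$.
\end{proof}

For the converse we use logarithmic derivatives of symbols. From now on, $\alpha$ is a fixed long root. Given derivations $\partial_1,\partial_2$ of a field $L$ of characteristic $0$, Theorem \ref{T-Symbols}(ii) provides a homomorphism
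\begin{equation}\label{E-dlog}
\delta\colon K_2(\Phi,L)\to L,\qquad(u,v)_\alpha\mapsto\frac{\partial_1u\,\partial_2v-\partial_2u\,\partial_1v}{uv}.
\end{equation}
We also write $\delta$ for its composition with $K_2(\Phi,S)\to K_2(\Phi,L)$, for any ring $S$ mapping to $L$. By Theorem \ref{T-Symbols}(i),
\begin{equation}\label{E-Integral}
\delta(K_2(\Phi,\mathcal O))\subset\mathcal O\quad\text{for every local subring $\mathcal O\subset L$ stable under $\partial_1,\partial_2$.}
\end{equation}

\begin{prop}\label{P-NonStd}
Let $k$ be a subfield of $K$, and let $R$ be a ring such that $R_\Q$ is a finitely generated $k$-algebra of dimension $d$. Suppose that $d\geq2$, or that $d=1$ and $k$ is not algebraic over $\Q$. Then $E(\Phi,R)$ has a finite-dimensional representation over $K$ with no standard description.
\end{prop}
\begin{proof}
Let $D$ be a quotient domain of $R_\Q$ of dimension $d$, with fraction field $L$. There are $y_1,y_2\in D$ and derivations $\partial_1,\partial_2$ of $L$ such that
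$$
\partial_1k\subset k,\qquad\partial_2k=0,\qquad\partial_1y_1=\partial_2y_2=1,\qquad\partial_1y_2=\partial_2y_1=0.
$$
Indeed, if $d\geq2$, take two members of a transcendence basis of $L/k$ contained in $D$, and the corresponding partial derivatives. If $d=1$, take $y_1\in k$ transcendental over $\Q$ and $y_2\in D$ transcendental over $k$. Let $\partial_2=d/dy_2$, and let $\partial_1$ be the extension, killing $y_2$, of a derivation of $k$ that sends $y_1$ to $1$. Since $D$ is finitely generated over $k$, there is a nonzero $e\in D$ such that $D'=D[1/e]$ is stable under both derivations. Let $\delta$ be as in (\ref{E-dlog}).

We claim that $\delta(K_2(\Phi,R))$ lies in a finite-dimensional $k$-subspace $W\subset L$. Let $V$ be a normal projective variety over $k$ with function field $L$. For a prime divisor $\nu$ of $V$, let $\mathcal O_\nu$ be its local ring and $\varpi$ a uniformizer. As $\mathcal O_\nu$ is a localization of a finitely generated $k$-algebra and $\partial_ik\subset k$, we have $\partial_i\mathcal O_\nu\subset\varpi^{-m_\nu}\mathcal O_\nu$ for some $m_\nu\geq0$ and $i=1,2$. Writing $u\in L^\times$ as a unit times a power of $\varpi$, we get ${\rm ord}_\nu(\partial_iu/u)\geq-m_\nu-1$. So every value of $\delta$ has order at least $-2m_\nu-2$ along $\nu$. For all but finitely many $\nu$, the ring $\mathcal O_\nu$ is a localization of $D'$, and then $\delta(K_2(\Phi,R))\subset\mathcal O_\nu$ by (\ref{E-Integral}). Thus the poles of the functions in $\delta(K_2(\Phi,R))$ are bounded by a fixed divisor on $V$. This proves the claim.

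Choose a $k$-algebra homomorphism $g\colon D'\to K$, and extend it to the localization $\mathcal O$ of $D'$ at $\ker g$. The Taylor expansion
$$
\tau\colon\mathcal O\to K[[t]],\qquad\tau(u)=\sum_{j\geq0}g(\partial_2^ju)\frac{t^j}{j!},
$$
is a $k$-algebra homomorphism, and $\tau(u)'=\tau(\partial_2u)$. Fix $n>\dim_kW$, and define a ring homomorphism
$$
\psi\colon\mathcal O\to B=K[s,t]/(s^2,t^{n+1}),\qquad\psi(u)=\tau(u)+s\,\tau(\partial_1u).
$$
Let $f$ be the composition of $R\to\mathcal O$ with $\psi$. The span of $f(R)$ is a subalgebra containing $\psi(y_1)=g(y_1)+s$ and $\psi(y_2)=g(y_2)+t$, so $f$ is dense.

The module $\Omega^2_{B/K}$ is free over $K[t]/(t^n)$ with basis $ds\wedge dt$. So the exterior derivative $\langle p,q\rangle\mapsto dp\wedge dq$ defines a $K$-linear map $\lambda\colon\Om(B)\to K[t]/(t^n)$. It is surjective, since $\lambda\langle s,t^{j+1}\rangle=(j+1)t^j$. We have
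$$
\lambda(\reg_B(\psi_*z))=\kappa_\alpha\,\tau(\delta(z))\bmod t^n\qquad\text{for all }z\in K_2(\Phi,\mathcal O):
$$
for symbols this follows from Lemma \ref{L-Reg}, and symbols generate $K_2(\Phi,\mathcal O)$. Therefore $\lambda(\Lambda(f))$ lies in the $K$-span of the image of $\tau(W)$. Since $\tau$ is $k$-linear, this span has dimension at most $\dim_kW<n$. So $\Lambda(f)\neq\Om(B)$, and Corollary \ref{C-Crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Sharp}]
In both parts, necessity is Proposition \ref{P-NonStd}. For sufficiency, suppose first that $R_\Q$ is finitely generated of dimension $\leq1$ over an algebraic extension of $\Q$, and let $a,b\in R$. For each of the finitely many minimal primes $\mathfrak p$ of $R_\Q$, the domain $R_\Q/\mathfrak p$ has transcendence degree $\leq1$ over $\Q$. So there is a nonzero $P_{\mathfrak p}\in\Z[X,Y]$ with $P_{\mathfrak p}(a,b)\in\mathfrak p$. A nonzero integer multiple of a power of $\prod_{\mathfrak p}P_{\mathfrak p}$ then vanishes at $(a,b)$ in $R$. Hence (B) holds with $u=1$, and Theorem \ref{T-Main} applies.

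The only remaining case is $\dim R=0$ in (ii). Then $R$ is a semilocal $\Q$-algebra, so for any $a,b\in R$ the element $1+nab$ is a unit for all but finitely many $n\in\Z$. We conclude by Lemma \ref{L-DS} and Corollary \ref{C-Crit}. (This case is also contained in \cite{R1}.)
\end{proof}

\section{Examples and further results}\label{S-7}

\begin{proof}[Proof of Corollary \ref{C-Curves}]
We have just seen that any two elements of the coordinate ring of a curve over a number field are algebraically dependent. This property passes to subrings, so Theorem \ref{T-Main} gives (i). Part (ii) follows from (i) and the equality
\begin{equation}\label{E-GE}
G(\Z[X_1,\dots,X_d])=E(\Phi,\Z[X_1,\dots,X_d]),
\end{equation}
which is due to Suslin \cite{Su} for $SL_n$ and is proved for all $\Phi$ of rank $\geq2$ by Stavrova \cite{Sta}.
\end{proof}

\begin{example}
Let $R=\Z+X^l\Z[X]$, and let $g\colon R\to K$ be evaluation at $0$. Then $\dim_K\Der^g(R,K)=l$, yet all representations of $E(\Phi,R)$ have a standard description. For $l=2$, the ring $R_\Q$ is the coordinate ring of the cuspidal cubic, which is given in \cite[Remark 6.6(a)]{R2} as a ring that fails the hypothesis used there.
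\end{example}

For polynomial rings, the space $\Lambda(f)$ is as small as it can be.

\begin{lemma}\label{L-PolyZero}
For any ring homomorphism $f\colon\Z[X_1,\dots,X_d]\to B$, we have $\Lambda(f)=0$.
\end{lemma}
\begin{proof}
Extend $f$ to a $K$-algebra homomorphism on $A=K[X_1,\dots,X_d]$. We show that $\reg_B(f_*z)=0$ for all $z\in K_2(\Phi,A)$. By functoriality, we may assume that $B$ is local. After translating the variables, we may then assume that $B=A/\m^n$, where $\m=(X_1,\dots,X_d)$.

Let $\delta_{ij}$ be the map (\ref{E-dlog}) attached to the derivations $\partial/\partial X_i$ and $\partial/\partial X_j$ of $K(X_1,\dots,X_d)$. By (\ref{E-Integral}), $\delta_{ij}(z)$ lies in every localization of $A$ at a maximal ideal, so it is a polynomial. Define the degree of a rational function as the total degree of its numerator minus that of its denominator. Logarithmic derivatives have degree $\leq-1$, so $\delta_{ij}(z)$ has degree $\leq-2$. Hence $\delta_{ij}(z)=0$.

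Write the image of $z$ in $K_2(\Phi,A_\m)$ as $\prod_l(u_l,v_l)_\alpha^{n_l}$, and consider the $1$-form
$$
\eta=\sum_ln_l\log\frac{u_l}{u_l(0)}\cdot\frac{dv_l}{v_l},
$$
with coefficients in $K[[X_1,\dots,X_d]]$. We have $d\eta=\sum_{i<j}\delta_{ij}(z)\,dX_i\wedge dX_j=0$, so $\eta$ is exact by the formal Poincar\'e lemma. By Lemma \ref{L-Reg}, $\reg_B(f_*z)$ is the class of $\kappa_\alpha\eta$ in $\Om(B)$, which is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Poly}]
By Theorem \ref{T-Structure}, every $\rho$ comes from a pair $(\rho_0,\varphi)$. Conversely, let $(\rho_0,\varphi)$ be given. As in Step 4 of the proof of that theorem, $\varphi$ factors through $\hg(B)$ for a finite-dimensional quotient $B$ of $A$, and is the differential of a morphism $\hs$ on $\hG(B)$. Let $f\colon R\to B$ be the natural map. By Lemma \ref{L-PolyZero}, $\rho_0\cdot(\hs\circ\theta_f)$ is a representation of $E(\Phi,R)$. The formula in the theorem is the Jordan decomposition of $\rho(e_\alpha(r))$, and the elements $\X_\alpha\otimes r$ generate $\hg(A)$. So $\rho$ determines the pair. The last assertion follows from Proposition \ref{P-Equiv}.
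\end{proof}

\begin{example}
Let $B=K[X,Y]/(X,Y)^2$. Then $\Om(B)$ is one-dimensional, spanned by $\langle X,Y\rangle$, and $\hG(B)$ is the nonsplit extension of $G(B)$ by $\mathbb G_a$ described in \cite[Remark 3.2(b)]{R2}. By Lemma \ref{L-PolyZero} and (\ref{E-GE}), the reduction map $G(\Z[X,Y])\to G(B)$ lifts to a homomorphism
$$
G(\Z[X,Y])\to\hG(B)
$$
with Zariski-dense image. Composing it with a faithful representation of $\hG(B)$ gives a representation with no standard description. Here $U$ is nilpotent of class $2$. So the commutativity of $U$ in \cite[Main Theorem (3)]{R1} cannot be weakened to nilpotency of class $2$.
\end{example}

\begin{example}
By Theorem \ref{T-Sharp}(ii), the group $SL_n(\C[X])$ $(n\geq3)$ has complex representations with no standard description. This shows that the hypothesis on the restriction of $\rho$ to $E(\Phi,k)$ in the relative results \cite[Theorems 1.4 and 6.7]{R2} cannot be omitted.
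\end{example}

\end{document}
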